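\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Lipschitz and $C^{1,\alpha}$-regularity for nonlinear systems of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system
$$du=\Div S(\nabla u)\,dt+\Phi(u)\,dW_t,$$
where $S$ is a possibly degenerate operator of $p$-Laplace type with Uhlenbeck structure. For non-degenerate $S$ and $p>2-\frac4d$, Breit proved that $\nabla u$ is locally integrable to every finite power, and asked whether $u$ is Lipschitz. We answer this affirmatively for every $p\in(1,\infty)$. In fact $\nabla u$ is H\"older continuous, and its H\"older norm has moments of all orders. The noise coefficients need only be H\"older continuous. Under a compatibility condition the result holds up to the boundary of $C^{1,\gamma}$-domains. For non-degenerate $S$ we obtain the optimal range of H\"older exponents.
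\end{abstract}

\section{Introduction}

Let $G\subset\R^d$ be bounded and open. This paper concerns solutions $u:(0,T)\times G\to\R^D$ of
\begin{equation}\label{eq}
du=\Div S(\nabla u)\,dt+\Phi(u)\,dW_t,\qquad u(0)=u_0,\qquad u|_{\partial G}=0 .
\end{equation}
Here $W$ is a cylindrical Wiener process, and $\Phi(u)e_k=g_k(\cdot,u)$ with coefficients of linear growth. The model operator is
\begin{equation}\label{model}
S(\xi)=(\mu+|\xi|)^{p-2}\xi,\qquad 1<p<\infty,\quad 0\le\mu\le1 .
\end{equation}

Without noise, H\"older continuity of $\nabla u$ goes back to DiBenedetto and Friedman \cite{DF}. See \cite{Cho,DB} for small $p$, \cite{CD} for the boundary, and \cite{Mis,KM} for H\"older coefficients and data. Schauder estimates for bounded solutions and all $p>1$ are proved in \cite{BDGLS} for the model system and in \cite{An} for general scalar equations. For the stochastic problem the closest results are the following.
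\begin{itemize}
\item Breit \cite{Br} assumes $\mu=1$, Uhlenbeck structure, $C^1$ noise coefficients, $p>2-\frac4d$, and $u_0\in L^q(\Omega;W^{1,q}_0(G))$ for all $q<\infty$. He proves
\begin{equation}\label{breit}
\E\int_0^T\!\!\int_{G'}|\nabla u|^q\,dx\,dt<\infty\qquad\text{for all }q<\infty,\ G'\Subset G .
\end{equation}
His closing remark poses Lipschitz regularity as an open problem.
\item Otto and Weber \cite{OW} prove H\"older bounds for the gradient, with stretched exponential moments, for uniformly elliptic scalar equations ($p=2$) with additive noise. Diffusion matrices depending on $u$ rather than $\nabla u$ are treated in \cite{DMH}.
\item For $p\neq2$, differentiability in space and time in Sobolev and Besov scales is studied in \cite{Ge,BH,Wi}.
\end{itemize}
We know of no pointwise gradient bound for \eqref{eq} with $p\ne2$ and noise of this generality. We prove the statements below for all $1<p<\infty$ and $0\le\mu\le1$, for coefficients $g_k$ which are H\"older continuous with some exponent $\gamma\in(0,1]$. H\"older spaces refer to the parabolic distance.
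\begin{itemize}
\item Let $u_0\in L^s(G)$, with all moments, where $s\ge2$ and $s>d(2-p)/p$. Then for some $\alpha>0$
$$\E\,\|\nabla u\|^k_{C^\alpha([\tau,T]\times G')}<\infty\qquad\text{for all }k<\infty,\ \tau>0,\ G'\Subset G .$$
For \eqref{model} with $\mu>0$, every $\alpha<\gamma$ is admissible (Theorem \ref{main}).
\item If $u_0$ is Lipschitz, with all moments, then $\E\|\nabla u\|^k_{L^\infty((0,T)\times G')}<\infty$ for all $k$. This answers Breit's question. For his initial data, \eqref{breit} holds for all $p>1$ (Theorem \ref{initial}).
\item If $\partial G\in C^{1,\gamma}$ and $g_k(\cdot,0)=0$ on $\partial G$, these results hold with $G'=G$.
\end{itemize}

\begin{remark}
\begin{enumerate}
\item The bound on $\alpha$ for $\mu>0$ and the threshold $d(2-p)/p$ cannot be improved. H\"older continuity of $g$ cannot be weakened to continuity, and the boundary condition on $g$ cannot be dropped. See Section \ref{sec:opt}.
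\item For systems, some structure of $S$ is needed even without noise \cite{SY}. For $D=1$ our interior results need none.
\item Subtracting a stochastic heat equation is the device of \cite{DMH,OW}. Moser iteration combined with Lenglart's inequality is used in \cite{DGr,DGs}. Section \ref{sec:hom} follows the scheme of \cite{DF,Cho,DB}.
\item We give full proofs of the deterministic estimates, for two reasons. We need polynomial dependence on the data for all $p>1$. Also, the class in \cite{Br} carries no modulus of continuity for $DS$, whereas one is assumed in \cite{OSS}. We avoid it through a scalar equation hidden in the blow-up limit. Ok \cite{Ok} recently removed this assumption for elliptic systems, also by reduction to a scalar equation.
\end{enumerate}
\end{remark}

The argument runs as follows. Section \ref{sec:frame} reduces everything to an interior problem, and Section \ref{sec:bdd} shows that $u$ is bounded. Sections \ref{sec:hom} and \ref{sec:pert} are deterministic. There, each comparison with the homogeneous system improves the H\"older exponent of the solution, and finitely many comparisons give a H\"older gradient. Since no infinite iteration involves the random data, the bounds are polynomial in them. Section \ref{sec:main} applies this path by path.

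\section{Probability framework}\label{sec:frame}

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions, and let $W=\sum_kW^ke_k$ with independent $(\mathcal F_t)$-Brownian motions $W^k$. We write
$$\M:=\bigcap_{k<\infty}L^k(\Omega).$$
Gradients are $D\times d$ matrices. We set $Q_r(t_0,x_0)=(t_0-r^2,t_0]\times B_r(x_0)$ and $Q_r=Q_r(0,0)$. On space-time sets, $C^\alpha$ and the seminorm $[\,\cdot\,]_\alpha$ refer to the distance $|x-y|+|t-t'|^{1/2}$.

Fix $p\in(1,\infty)$, $\mu\in[0,1]$, $\gamma\in(0,1]$ and $\Lambda\ge1$. The field $S$ is continuous, of class $C^1$ away from $0$, and $S(0)=0$. For $\xi\ne0$ we assume
\begin{equation}\label{S1}
DS(\xi)\zeta:\zeta\ge\Lambda^{-1}(\mu+|\xi|)^{p-2}|\zeta|^2,\qquad |DS(\xi)|\le\Lambda(\mu+|\xi|)^{p-2}.
\end{equation}
We also assume
\begin{equation}\label{S2}
D=1\qquad\text{or}\qquad S(\xi)=\nu(|\xi|)\xi\quad\text{(Uhlenbeck structure)}.
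\end{equation}
Constants depending only on $d,D,p,\Lambda$ are called \emph{structural}. As usual, \eqref{S1} implies
\begin{equation}\label{mon}
\begin{aligned}
(S(\xi)-S(\zeta)):(\xi-\zeta)&\ge c(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\
|S(\xi)-S(\zeta)|&\le C(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|\\
&\le C(1+|\xi|+|\zeta|)^{p-1-b}|\xi-\zeta|^b,
\end{aligned}
\end{equation}
where $b:=\min\{1,p-1\}$. For $g=(g_k):G\times\R^D\to\ell^2(\R^D)$ we assume
\begin{equation}\label{g}
\begin{aligned}
\|g(x,a)\|&\le\Lambda(1+|a|),\\
\|g(x,a)-g(x',a')\|&\le\Lambda(1+|a|+|a'|)\big(|x-x'|^\gamma+|a-a'|^\gamma\big),
\end{aligned}
\end{equation}
whenever $x,x'$ lie in a common ball contained in $G$. The noise of \cite{Br} satisfies this with $\gamma=1$. Finally, $u_0$ is $\mathcal F_0$-measurable and
\begin{equation}\label{u0}
\|u_0\|_{L^s(G)}\in\M\qquad\text{for some } s\ge2\text{ with }s>d(2-p)/p .
\end{equation}
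For $p>\frac{2d}{d+2}$ one may take $s=2$.

\begin{definition}[weak solution]
A weak solution of \eqref{eq} is a progressively measurable process $u$ with paths in $C([0,T];L^2(G))\cap L^p(0,T;W^{1,p}_0(G))$ such that, for all $\varphi\in C_0^\infty(G)$, almost surely and for all $t$,
$$\int_G(u(t)-u_0)\cdot\varphi\,dx+\int_0^t\!\!\int_GS(\nabla u):\nabla\varphi\,dx\,d\sigma=\sum_k\int_0^t\!\!\int_Gg_k(x,u)\cdot\varphi\,dx\,dW^k_\sigma .$$
\end{definition}

Our results apply to every weak solution. For existence and uniqueness when $g$ is Lipschitz in $u$, see \cite{KR,Br}. It\^o's formula for $\|u\|_{L^2}^2$ (see \cite{KR}, with the space $W_0^{1,p}\cap L^2$), the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma give
\begin{equation}\label{energy}
\sup_t\|u(t)\|^2_{L^2(G)}+\int_0^T\!\!\int_G\big(|\nabla u|^p+|u|^p\big)\,dx\,dt\in\M .
\end{equation}

We treat two settings at once.
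\begin{itemize}
\item[(I)] $G'\Subset G$.
\item[(B)] $G'=G$. Here $S$ has Uhlenbeck structure, $\partial G\in C^{1,\gamma}$, \eqref{g} holds for all $x,x'\in\overline G$, and $g(x,0)=0$ for $x\in\partial G$.
\end{itemize}
Our conclusions involve only exponents below $\gamma$, and the hypotheses persist when $\gamma$ is lowered. So we assume $\gamma<1$ in the proofs.

\begin{lemma}[Local form]\label{local}
Near each point of $\overline{G'}$ there is a $C^{1,\gamma}$ change of the space variable, followed by odd reflection at boundary points, after which
\begin{equation}\label{loc}
du=\Div A(x,\nabla u)\,dt+f\,dW_t\quad\text{in }(0,T)\times B_R,\qquad A(x,\xi):=S(\xi P(x))P(x)^T .
\end{equation}
The $d\times d$ matrix $P$ is deterministic, $P\in C^\gamma$, and $P,P^{-1}$ are bounded. The $\ell^2$-valued process $f$ satisfies, for $r<R$ and $\theta\in(0,1)$,
\begin{equation}\label{f}
\|f\|\le C(1+|u|),\qquad \|f(t)\|_{C^{\gamma\theta}(B_r)}\le C\big(1+\|u(t)\|_{C^\theta(B_r)}\big)^2 .
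\end{equation}
\end{lemma}

\begin{proof}
At interior points translate and take $P=I$. At a boundary point, rotate so that locally $G=\{x_d>\psi(x')\}$, and put $n=(-\nabla\psi,1)$. Let $\psi_h,n_h$ be mollifications at scale $h$ with an even kernel. For $y_d>0$ define
$$\Psi_1(y)=(y',\psi_{y_d}(y'))+y_d\,n_{y_d}(y').$$
Then $|D^j\Psi_1|\le Cy_d^{1+\gamma-j}$ for $j=2,3$, so $\Psi_1$ is $C^{1,\gamma}$ up to $y_d=0$. There $\partial_d\Psi_1=n$ is orthogonal to the other columns of $D\Psi_1$, and $J:=\det D\Psi_1>0$.

Put $\Theta(y)=(y',\int_0^{y_d}J(y',h)\,dh)$. We have $|D^jJ|\le Cy_d^{\gamma-j}$ for $j=1,2$, and
$$\int_0^1\min\{h^{\gamma-1},\delta h^{\gamma-2}\}\,dh\le C\delta^\gamma .$$
Hence $\Theta\in C^{1,\gamma}$. Moreover $\det D\Theta=J$, and $D\Theta$ is diagonal on $y_d=0$. So $\Psi=\Psi_1\circ\Theta^{-1}$ flattens the boundary and preserves volume, and on $y_d=0$ the matrix $P:=(D\Psi^TD\Psi)^{-1/2}$ commutes with $\mathcal R=\operatorname{diag}(1,\dots,1,-1)$.

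By the Uhlenbeck structure, $u\circ\Psi$ solves \eqref{loc} in a half ball, with $f=g(\Psi,u\circ\Psi)$. Extend $u\circ\Psi$ and $f$ oddly, and set $P(\mathcal Ry)=\mathcal RP(y)\mathcal R$. Then $P\in C^\gamma(B_R)$. Testing in the half ball with $\varphi(y)-\varphi(\mathcal Ry)$ gives \eqref{loc} in $B_R$. If the odd function $u(t)$ is continuous, then $u(t)$ and $f(t)$ vanish on $y_d=0$. Thus \eqref{f} follows from \eqref{g}.
\end{proof}

The transformation preserves \eqref{u0} and \eqref{energy}. It also preserves $W^{1,q}$- and $C^{1,\gamma}$-regularity of $u_0$, provided that $u_0=0$ on $\partial G$ in setting (B). By compactness of $\overline{G'}$, it suffices to prove interior estimates for \eqref{loc}.

\section{Local boundedness}\label{sec:bdd}

\begin{theorem}[Boundedness]\label{bounded}
In the situation of Lemma \ref{local}, $\|u\|_{L^\infty((\tau,T)\times B_r)}\in\M$ for all $r<R$ and $\tau>0$. If $\|u_0\|_{L^\infty(B_R)}\in\M$, then $\tau=0$ is allowed.
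\end{theorem}

We use Lenglart's inequality in the following form (see \cite{GS}). Let $X,\Gamma$ be continuous, adapted and non-negative, with $\Gamma$ non-decreasing. Suppose $X\le\Gamma+M$ for a continuous local martingale with $M_0=0$. Then
\begin{equation}\label{leng}
\E\sup_{t\le T}X_t^k\le\frac{k^{-k}}{1-k}\,\E\,\Gamma_T^k,\qquad 0<k<1 .
\end{equation}

\begin{proof}
\emph{Step 1: energy inequality.} Put $y=(1+|u|^2)^{1/2}$. For $m\ge2$ and $n\in\mathbb N$ let
$$\phi(\sigma)=\sigma^{m-2}(1+\sigma^2/n)^{1-m/2},\qquad h(\sigma)=\int_0^\sigma\phi(\rho)\rho\,d\rho .$$
Then $0\le\sigma\phi'\le(m-2)\phi$ and $\phi\sigma^2\le mh$. The function $u\mapsto h(y)$ has gradient $\phi(y)u$, and its Hessian is continuous and bounded by $m\phi(y)$. For a smooth cut-off $0\le\eta(t,x)\le1$ with compact support in $x$, set
$$Y_t=\int\eta^ph(y)\,dx,\qquad I_t=\int_0^t\!\!\int\eta^p\phi(y)\big(|\nabla u|^p+y^p\big)\,dx\,d\sigma .$$
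It\^o's formula for $Y$ follows by mollifying \eqref{loc} in $x$, applying the formula pointwise, and removing the mollification. The last step is legitimate because $\phi$ is bounded.

In the elliptic term, the contribution of $\nabla\phi(y)$ is $\eta^p\phi'(y)y^{-1}A(x,\nabla u):(uu^T\nabla u)$. It is non-negative by \eqref{S2}. By \eqref{mon}, \eqref{f} and Young's inequality,
\begin{equation}\label{Y}
Y_t+cI_t\le\Gamma_t+Cm^2\int_0^tY\,d\sigma+M_t,\qquad d\langle M\rangle_t\le Cm^2Y_t^2\,dt,
\end{equation}
where $M$ is a local martingale and
$$\Gamma_t=Y_0+C\int_0^t\!\!\int\Big((\eta^p+|\nabla\eta|^p)y^{m+p-2}+|\partial_t\eta|\,y^m\Big)dx\,d\sigma .$$
For $k\ge1$, stopping, BDG and Gronwall's lemma give
\begin{equation}\label{big}
\E\big(\sup_tY_t+I_T\big)^k\le C(k,m)\,\E\,\Gamma_T^k .
\end{equation}
For $k<1$, \eqref{leng} gives
\begin{equation}\label{small}
\E\big(\sup_tY_t+I_T\big)^k\le\frac{(C/k)^k}{1-k}\,\E\Big(\Gamma_T+m^2\int_0^TY\,dt\Big)^k .
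\end{equation}
By monotone convergence both hold for $n=\infty$, where $\phi=y^{m-2}$ and $h=y^m/m$. We take $n=\infty$ from now on.

\emph{Step 2: iteration.} Let $\kappa=1+p/d$ and $m_*=d(2-p)_+/p$. Put $m_0=2$ if $p\ge2$ and $m_0=s$ if $p<2$, and define
$$m_{j+1}=\kappa m_j-(2-p)_+,\qquad\text{so that}\qquad m_j=m_*+\kappa^j(m_0-m_*),\quad m_0>m_* .$$
Choose $\tau_j\uparrow\tau$ and $r_j\downarrow r$ with geometric gaps and $r_0<R$. Set
$$X_j=\int_{\tau_j}^T\!\int_{B_{r_j}}y^{m_j+(p-2)_+}\,dx\,dt .$$
We have $X_0\in\M$. For $p\ge2$ this is \eqref{energy}. For $p<2$, apply \eqref{big} on shrinking balls with $\eta=\eta(x)$ and $m=\min\{s,2+i(2-p)\}$, $i=1,2,\dots$, starting from \eqref{energy} and using \eqref{u0}.

Now let $m=m_j$. Take $\eta$ supported in $(\tau_j,T]\times B_{r_j}$ and equal to $1$ on $[\tau_{j+1},T]\times B_{(r_j+r_{j+1})/2}$. We use the parabolic Sobolev inequality \cite[Ch.~I, Prop.~3.1]{DB},
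$$\iint|\psi|^{p+p\ell/d}\le C\Big(\sup_t\int|\psi|^\ell\Big)^{p/d}\iint|\nabla\psi|^p .$$
We apply it to a spatial cut-off times $y^{(m+p-2)/p}$, with $\ell=pm/(m+p-2)$. As $\ell$ lies between $2$ and $p$, the constant is uniform. We obtain
$$X_{j+1}\le\big(C^{j+1}(\sup_tY_t+I_T)\big)^\kappa,\qquad \Gamma_T+m^2\int_0^TY\,dt\le C^{j+1}X_j .$$
Fix $k>0$ and put $k_j=k\kappa^{-j}$. Then \eqref{big} and \eqref{small} give $\E X_{j+1}^{k_{j+1}}\le c_j\,\E X_j^{k_j}$ with finite $c_j$. For all large $j$,
$$c_j=\frac{(C^{j+1}/k_j)^{k_j}}{1-k_j}.$$
The product of the $c_j$ converges. By Fatou's lemma,
$$\E\,\|y\|_{L^\infty((\tau,T)\times B_r)}^{k(m_0-m_*)}\le C\,\E X_0^k<\infty .$$

If $u_0$ is bounded, take $\tau_j=0$ and $\eta=\eta(x)$. Add $\|y(0)\|_{L^\infty(B_R)}^{m_j+(p-2)_+}$ to $X_j$ and to both sides of \eqref{Y}. Since $m_{j+1}+(p-2)_+\le\kappa(m_j+(p-2)_+)$, the same recursion holds.
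\end{proof}

\section{Comparison with the homogeneous system}\label{sec:hom}

In this section and the next we study the deterministic system
\begin{equation}\label{P}
\partial_tv=\Div\big(A(x,\nabla v+Z)+H\big)\qquad\text{in }Q_1,
\end{equation}
with $A$ as in \eqref{loc}. Solutions are bounded and have $\nabla v\in L^p(Q_1)$.

\begin{theorem}[Comparison]\label{comp}
There are structural $\alpha_0,\vartheta\in(0,1)$ with the following property. Let $v$ solve \eqref{P}, let $|v|,|P|,|P^{-1}|\le M$, and suppose that
$$\|P-P(0)\|_{L^\infty}+\|Z\|_{L^p}+\|H\|_{L^{p'}}\le\delta,\qquad 0<\delta\le1 .$$
Then there is a function $w$ on $Q_\varrho$ with
$$[w]_1+[\nabla w]_{\alpha_0}\le C,\qquad \|v-w\|_{L^1(Q_\varrho)}+\|\nabla v-\nabla w\|_{L^1(Q_\varrho)}\le C\delta^\vartheta .$$
Here $\varrho>0$ and $C$ depend only on $M$ and the structure.
\end{theorem}

The function $w$ will solve a regularised system. For $0<\eps\le1$ let $S_\eps$ be a radial mollification of $S$ at scale $\eps$, minus its value at $0$. It satisfies \eqref{S2}. Since $p-2>-1$, it also satisfies \eqref{S1} with $\mu+\eps$ and a new structural constant.

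Let $\chi$ be a radial cut-off with $\chi=1$ on $B_2$ and $\chi=0$ outside $B_3$. Let $\psi$ be smooth, radial and convex with bounded Hessian, with $\psi=0$ on $B_1$ and $D^2\psi\ge I$ outside $B_2$. For $R\ge2$ and a large structural $C_*$ put
$$\tilde S(\xi)=\chi(\xi/R)S_\eps(\xi)+C_*R^{p-1}(\nabla\psi)(\xi/R).$$
Then $\tilde S=S_\eps$ on $B_R$. The field $\tilde S$ satisfies \eqref{S2}, and it satisfies \eqref{S1} with structural constants and the weight
$$\omega(|\xi|)=(\mu+\eps+\min\{|\xi|,R\})^{p-2}.$$

Let $w$ solve $\partial_tw=\Div\tilde S(\nabla w)$, and put $m=|\nabla w|$. The system is uniformly parabolic, so difference quotients give $\nabla^2w\in L^2_{loc}$. Test the differentiated system with $\eta^2\min\{m,n\}^q\partial_kw$ and use Sobolev's inequality. This classical argument \cite[Ch.~VIII]{DB} gives $m\in L^q_{loc}$ for all $q$, and then $m\in L^\infty_{loc}$. We use these facts only qualitatively. In the weak sense,
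\begin{equation}\label{bern}
\partial_t\tfrac{m^2}2-\Div\big(\mathsf B\nabla\tfrac{m^2}2\big)=-\sum_kD\tilde S(\nabla w)\nabla\partial_kw:\nabla\partial_kw\le-c\,\omega(m)|\nabla^2w|^2 .
\end{equation}
Here $\mathsf B=D\tilde S(\nabla w)$ if $D=1$. If $\tilde S(\xi)=\tilde\nu(|\xi|)\xi$, then $\mathsf B=\tilde\nu(m)I+\tilde\nu'(m)m^{-1}\nabla w^T\nabla w$. In both cases $\mathsf B\ge c\,\omega(m)I$ and $|\mathsf B|\le C\omega(m)$.

\begin{lemma}\label{lip}
If $w$ solves $\partial_tw=\Div\tilde S(\nabla w)$ in $Q_1$ and $|w|\le M$, then $|\nabla w|\le L$ in $Q_{1/2}$. Here $L\ge1$ depends only on $M$ and the structure.
\end{lemma}

\begin{proof}
Let $\hat m=(m-1)_+$, $q\ge2$ and $\omega=\omega(m)$. Let $\eta$ be a cut-off vanishing near the parabolic boundary. Testing \eqref{bern} with $\eta^2\hat m^q$ gives
$$\iint\eta^2\omega\hat m^q|\nabla^2w|^2\le C\iint_{\{m>1\}}\big(\omega|\nabla\eta|^2+\eta|\partial_t\eta|\big)m^{q+2}=:\mathcal J .$$
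Integrating by parts and using $m|\omega'|\le C\omega$, we find
\begin{align*}
\iint\eta^2\omega\hat m^{q+2}m^2&=-\iint w\cdot\Div\big(\eta^2\omega\hat m^{q+2}\nabla w\big)\\
&\le C\iint\Big(\eta^2\omega\hat m^{q+1}m|\nabla^2w|+\eta|\nabla\eta|\,\omega\hat m^{q+2}m\Big).
\end{align*}
By Young's inequality the left-hand side is at most $C\mathcal J$.

Let $p_0=\min\{p,2\}$. On $\{m>1\}$ we have $c\,m^{p_0-2}\le\omega\le Cm^p$. With $\eta=\zeta^n$ we therefore get
$$\iint_{\{m>2\}}\zeta^{2n}\omega m^{q+4}\le C+C_1\iint_{\{m>2\}}\zeta^{2n-2}\omega m^{q+4-p_0}.$$
Where $\zeta^2m^{p_0}\ge2C_1$, the last integral is absorbed. Elsewhere its integrand is bounded, if $n$ is large in terms of $q$ and $p$. Thus $\|m\|_{L^q(Q_{3/4})}\le C(q,M)$ for all $q$.

Put $Y(r)=\sup_{Q_r}\max\{1,m\}$. By \eqref{bern}, $\max\{1,m\}^q$ is a subsolution of a linear equation. On $\{m\le1\}$ we may replace $\mathsf B$ by $I$. On $Q_{r'}$ the ellipticity bounds are then $cY(r')^{-|p-2|}$ and $CY(r')^{|p-2|}$. The constant in Moser's local maximum estimate \cite{Mo} is polynomial in these bounds. So, for $\frac12\le r<r'\le\frac34$,
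$$Y(r)^{2q}\le CY(r')^{N}(r'-r)^{-d-2}\iint_{Q_{3/4}}\max\{1,m\}^{2q},$$
with $N$ independent of $q$. Taking $q\ge N$ gives $Y(r)\le\frac12Y(r')+C(r'-r)^{-(d+2)/q}$. The usual iteration over radii bounds $Y(1/2)$.
\end{proof}

Bounds on $\nabla w$ and on the flux also bound $[w]_1$ locally. To see this, test the system with a bump function at scale $|t-t'|^{1/2}$.

\begin{lemma}\label{hol}
Let $w$ solve $\partial_tw=\Div S_\eps(\nabla w)$ in $Q_{1/2}$, with $|\nabla w|\le L$. Then $[\nabla w]_{\alpha_0}\le C$ on $Q_{1/4}$. Here $\alpha_0$ is structural, and $C$ depends only on $L$ and the structure.
\end{lemma}

\begin{proof}
We write $S,\mu$ for $S_\eps,\mu+\eps$. Call a solution \emph{normalised} if $|\nabla w|\le1$ in $Q_1$ and its smooth field satisfies \eqref{S2}, and \eqref{S1} with the weight $((\mu'+|\xi|)/(\mu'+1))^{p-2}$ for some $\mu'>0$. By \eqref{mon}, such a field satisfies, uniformly in $\mu'$,
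\begin{equation}\label{N}
|S(\xi)-S(\xi')|\le C|\xi-\xi'|,\qquad(S(\xi)-S(\xi')):(\xi-\xi')\ge c|\xi-\xi'|^2
\end{equation}
whenever $|\xi|\le4$ and $\frac14\le|\xi'|\le4$. For affine $\ell=\ell(x)$ let
$$E(r,\ell)=r^{-1}\Big(\fint_{Q_r}|w-\ell|^2\Big)^{1/2}.$$
If $\frac12\le|\nabla\ell|\le2$, then \eqref{N} gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\fint_{Q_{r/2}}|\nabla w-\nabla\ell|^2\le CE(r,\ell)^2 .
\end{equation}

\emph{Step 1: improvement of flatness.} There are structural $\theta,\eps_0,C_0$ with the following property. If $w$ is normalised, $\frac12\le|\nabla\ell|\le2$ and $E(1,\ell)\le\epsilon\le\eps_0$, then some affine $\ell'$ satisfies
$$E(\theta,\ell')\le\epsilon/2,\qquad|\nabla\ell'-\nabla\ell|\le C_0\epsilon .$$

Suppose this fails for $S_k,w_k,\ell_k$ and $\epsilon_k\to0$, with $\theta,C_0$ as chosen below. Put $\xi_k=\nabla\ell_k$ and
$$V_k=\frac{w_k-\ell_k}{\epsilon_k},\qquad F_k(\zeta)=\frac{S_k(\xi_k+\epsilon_k\zeta)-S_k(\xi_k)}{\epsilon_k}.$$
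Then $\partial_tV_k=\Div F_k(\nabla V_k)$. By \eqref{N}, a subsequence of $F_k$ converges locally uniformly to a Lipschitz, strongly monotone field $F$. By \eqref{N}, \eqref{cacc} and the Aubin--Lions lemma, we may assume that $V_k\to V$, $\nabla V_k\rightharpoonup\nabla V$ and $F_k(\nabla V_k)\rightharpoonup\bar F$ in $L^2(Q_{1/2})$.

The local energy identities show that $\iint\eta F_k(\nabla V_k):\nabla V_k\to\iint\eta\bar F:\nabla V$ for test functions $\eta$. Minty's argument, with bounded comparison fields, gives $\bar F=F(\nabla V)$. So $\partial_tV=\Div F(\nabla V)$, and $\nabla^2V\in L^2_{loc}$.

We claim that $\nabla V$ is H\"older continuous on $Q_{1/4}$, with structural exponent $\alpha'$ and structural bounds. For $D=1$ this is the De Giorgi--Nash theorem \cite{LSU}, applied to difference quotients.

In the Uhlenbeck case the $\nu_k$ are uniformly Lipschitz on $[\frac14,4]$. Along a subsequence, $\nu_k(|\xi_k|)\to\nu_0$ and $\xi_k/|\xi_k|\to e$. Likewise the functions
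$$t\mapsto|\xi_k|\,\epsilon_k^{-1}\big(\nu_k(|\xi_k|+\epsilon_kt)-\nu_k(|\xi_k|)\big)$$
converge locally uniformly to a Lipschitz function $\varphi$. Hence
$$F(\zeta)=\nu_0\zeta+\varphi(e:\zeta)\,e,\qquad c\le\nu_0\le C,\qquad c\le\nu_0+\varphi'\le C .$$
The scalar function $\sigma=e:\nabla V$ therefore solves
$$\partial_t\sigma=\Div\big((\nu_0I+\varphi'(\sigma)e^Te)\nabla\sigma\big).$$
This equation is uniformly parabolic, because $0\le e^Te\le I$. So $\sigma$ is H\"older continuous by De Giorgi--Nash. The claim now follows from the Schauder estimates for $\partial_tV-\nu_0\Delta V=\Div(\varphi(\sigma)e)$.

Let $\ell_V(x)=V(0,0)+\nabla V(0,0)x$. The claim and the equation give $|\nabla\ell_V|\le C_0$ and $|V-\ell_V|\le C\theta^{1+\alpha'}$ on $Q_\theta$. Choose $\theta<\frac14$ with $C\theta^{\alpha'}<\frac12$. Then $\ell_k+\epsilon_k\ell_V$ yields a contradiction for large $k$.

\emph{Step 2: an alternative.} There are structural $\tau,\kappa,\alpha_1\in(0,1)$ such that every normalised solution satisfies
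\begin{itemize}
\item[(i)] $|\nabla w|\le\kappa$ in $Q_\tau$, or
\item[(ii)] $\fint_{Q_\rho}|\nabla w-\xi_*|^2\le C\rho^{2\alpha_1}$ for some $\xi_*$ and all $\rho\le1$.
\end{itemize}

Fix $\eps_1\le\eps_0$ with $2C_0\eps_1\le\frac12$. Suppose that $E(\frac12,\ell)\le\eps_1$ for some $\ell$ with $|\nabla\ell|=1$. The rescaling $w(r^2t,rx)/r$ preserves the normalisation, so Step 1 can be iterated. With \eqref{cacc} this gives (ii), where $\theta^{\alpha_1}=\frac12$.

For $D\ge2$ consider $h=1-\max\{m^2,\frac14\}$. For $D=1$ consider all the functions $h=1-\max\{\partial_ew,\frac12\}$ with $|e|=1$. Each is non-negative, and its gradient vanishes where $m\le\frac12$. By \eqref{bern}, or by the differentiated equation, each is a supersolution of a linear equation with structural ellipticity bounds.

Let $\delta>0$. Suppose that $|\{h\ge\delta\}|\ge\delta|Q_1|$ for all these $h$. Half of this measure lies at distance $c\delta$ from $\partial Q_1$. The weak Harnack inequality \cite{Tr} then gives $h\ge c(\delta)$ on some $Q_{\tau(\delta)}$, which is (i).

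It remains to show, for a small structural $\delta$, that $|\{h\ge\delta\}|<\delta|Q_1|$ for one $h$ implies the flatness assumed above. Otherwise take counterexamples with $\delta_k\to0$. Along a subsequence, $w_k-w_k(0,0)$ converges uniformly on $Q_{3/4}$ to some $w$.

If $D=1$, then $\nabla w_k-e_k\to0$ and $S_k(\nabla w_k)-S_k(e_k)\to0$ in $L^2$. So $w=e\cdot x$ with $|e|=1$.

If $D\ge2$, then $|\nabla w_k|\to1$ in measure. Hence $S_k(\nabla w_k)-\nu_k(1)\nabla w_k\to0$ in $L^2$, and $\partial_tw=\nu_0\Delta w$ for some $\nu_0>0$. The Caccioppoli inequality for $w_k-w$ gives $\nabla w_k\to\nabla w$ in $L^2_{loc}$, so $|\nabla w|=1$. Since $(\partial_t-\nu_0\Delta)|\nabla w|^2=-2\nu_0|\nabla^2w|^2$, the function $w$ is affine and independent of $t$. Both cases give a contradiction.

\emph{Step 3: iteration.} Fix $(t_0,x_0)\in Q_{1/4}$ and set
$$\lambda_j=\kappa^jL,\qquad T_j=(\mu+\lambda_j)^{2-p},\qquad r_j=r_0\big(\tau\kappa^{|p-2|/2}\big)^j .$$
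Let $U_j=(t_0-T_jr_j^2,t_0]\times B_{r_j}(x_0)$, with $r_0=r_0(L)$ so small that $U_0\subset Q_{1/2}$. If $|\nabla w|\le\lambda_j$ in $U_j$, then
$$w(t_0+T_jr_j^2t,\,x_0+r_jx)/(\lambda_jr_j)$$
is normalised. Alternative (i) then gives $|\nabla w|\le\lambda_{j+1}$ in $U_{j+1}$. Let $J\le\infty$ be the first index at which (i) fails.

Since $T_j^{\pm1}\le C\kappa^{-j|p-2|}$, the set $U_j$ contains $Q_{R_j}(t_0,x_0)$, where $R_j=c(L)\tau_1^j$ and $\tau_1$ is structural. Let $O(\rho)$ be the mean square oscillation of $\nabla w$ on $Q_\rho(t_0,x_0)$, and define $a>0$ by $\tau_1^a=\kappa$. Then $O(\rho)\le C\rho^{2a}$ for $R_J\le\rho\le R_0$. For $\rho<R_J$, the bound on $U_J$ and (ii) give
$$O(\rho)\le C\min\{R_J^{2a},\,R_J^{-N}\rho^{2\alpha_1}\}\le C\rho^{2\alpha_1\cdot2a/(2a+N)},$$
with $N$ structural. Campanato's theorem \cite{DP} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
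Testing \eqref{P} with $\eta^pv$ gives $\|\nabla v\|_{L^p(Q_{3/4})}\le C$. By \eqref{mon} and H\"older's inequality, $F:=A(x,\nabla v+Z)-A(0,\nabla v)+H$ satisfies $\|F\|_{L^{p'}(Q_{3/4})}\le C\delta^b$.

Substitute $x\mapsto P(0)x$, dilate parabolically, and mollify in space and backwards in time at a sufficiently small scale. This reduces us to the following situation. The function $v$ is smooth on $\overline{Q_1}$, $F$ is bounded, and
$$\partial_tv=\Div(S(\nabla v)+F),\qquad\|v\|_{L^\infty}+\|\nabla v\|_{L^p}\le C,\qquad\|F\|_{L^{p'}}\le C\delta^b .$$
Choose $\eps$ so small that $\tilde F=F+S(\nabla v)-S_\eps(\nabla v)$ obeys the same bound. Then choose $R\ge\|\nabla v\|_\infty$ large. Let $w$ solve $\partial_tw=\Div\tilde S(\nabla w)$ with $w=v$ on the parabolic boundary.

Testing with $(1-\|v\|_\infty/|w|)_+w$ and using \eqref{S2} gives $|w|\le\|v\|_\infty$. Lemma \ref{lip} applies, and we may assume $R\ge L$. Then Lemma \ref{hol} gives the stated regularity of $w$.

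With $e=\nabla v-\nabla w$, testing the difference of the two systems gives
$$c\iint\omega(|\nabla v|+|\nabla w|)\,|e|^2\le\iint|\tilde F||e| .$$
If $p<2$, then $\omega(t)\ge(2+t)^{p-2}$. H\"older's inequality gives $\|e\|_p\le C\|\tilde F\|_{p'}(1+\|e\|_p)^{2-p}$, whence $\|e\|_p\le C\delta^b$.

If $p\ge2$, the weight is at least $\min\{|e|,R\}^{p-2}$. Take $R$ so large that $\|\tilde F\|_\infty\le\frac c2R^{p-1}$. We absorb the right-hand side on $\{|e|>R\}$ and use Young's inequality elsewhere. This gives
$$\iint\min\{|e|,R\}^{p-2}|e|^2\le C\delta^{p'},\qquad\text{so}\qquad\|e\|_1\le C\delta^{1/(p-1)}.$$
Poincar\'e's inequality bounds $v-w$ in both cases.
\end{proof}

\section{Schauder estimates with polynomial constants}\label{sec:pert}

For part (c) below we sometimes assume that, for some $C$ and $N$,
\begin{equation}\label{DS}
|DS(\xi)-DS(\zeta)|\le C(1+|\xi|+|\zeta|)^N|\xi-\zeta|^{1/N}.
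\end{equation}
This holds for \eqref{model} with $\mu>0$.

\begin{theorem}[Schauder estimates]\label{schauder}
Let $v$ solve \eqref{P} with $|P|,|P^{-1}|,[P]_\gamma\le M$, and let $\bar r<1$.
\begin{enumerate}
\item For every $\theta<1$ there are $q,N,C$ such that $\|v\|_{C^\theta(Q_{\bar r})}\le CK^N$, where
$$K=2+\|v\|_{L^\infty}+\|Z\|_{L^q}+\|H\|_{L^q}.$$
\item For every $\beta\in(0,\gamma)$ there are $\alpha>0$, $N$ and $C$ such that $\|\nabla v\|_{C^\alpha(Q_{\bar r})}\le CK^N$, where
$$K=2+\|v\|_{L^\infty}+\|Z\|_{C^\beta}+\sup_t\|H(t)\|_{C^\beta}.$$
The exponent $\alpha$ depends only on $\beta$ and the structure.
\item In the situation of {\rm(b)}, let $\mu>0$ and $S\in C^1$. Then $\nabla v\in C^\beta(Q_{\bar r})$. Under \eqref{DS}, its norm is at most $CK^N$.
\end{enumerate}
The constants in {\rm(a)} and {\rm(b)} depend only on $M,\gamma,\bar r$, on $\theta$ or $\beta$, and on the structure.
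\end{theorem}

\begin{proof}
``For small $r$'' will mean for $r\le cK^{-N}$. The constants $c,C,N$ never depend on $K$. For $a>0$ and $z_0=(t_0,x_0)$ put
$$\varsigma(a)=2+a(p-2),\qquad Q^a_r(z_0)=(t_0-r^{\varsigma(a)},t_0]\times B_r(x_0).$$
Let $\mathcal H(a)$ be the following statement: for every $\bar r<1$,
$$\osc_{Q^a_r(z_0)}v\le Cr^{1-a}\qquad\text{for all $z_0\in Q_{\bar r}$ and all small $r$.}$$

\emph{Rescaling.} Assume $\mathcal H(a)$, and let $\lambda=r^{-a}$. For a suitable constant vector $v_0$, the function
$$\tilde v(t,x)=\frac{v(t_0+\lambda^{2-p}r^2t,\;x_0+rx)-v_0}{\lambda r}$$
is bounded by $C$ in $Q_1$. It solves \eqref{P} with the field $\lambda^{1-p}S(\lambda\,\cdot)$, which satisfies \eqref{S1} with $\mu/\lambda$ and the same $\Lambda$. Its data are the rescalings of $P$, $\lambda^{-1}Z$ and $\lambda^{1-p}H$.

(a) Let $c_1=\min\{\gamma,b\}/4$ and $c_0=\vartheta c_1/(d+3)$. Fix $a_0\in(1,2]$ so close to $1$ that $\varsigma(a_0)\ge1$ and $1/a_0+c_0>1$. Then $\mathcal H(a_0)$ holds, since $|v|\le K$. We claim that for $a\le a_0$ and sufficiently large $q$,
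\begin{equation}\label{step}
\mathcal H(a)\ \Longrightarrow\ \mathcal H(a'),\qquad\frac1{a'}=\frac1a+c_0 .
\end{equation}
Take $q\ge\max\{p,p'\}$ with $(d+\varsigma(a))/q\le ab/2$. The perturbation in Theorem \ref{comp} for $\tilde v$ is at most
$$Cr^\gamma+CKr^{ab-(d+\varsigma(a))/q}\le r^{c_1a}\qquad\text{for small }r .$$
Put $\kappa=c_0a$. With $w$ from Theorem \ref{comp},
$$\fint_{Q_{r^\kappa}}|\tilde v-w(0,0)|\le Cr^\kappa+Cr^{\vartheta c_1a-(d+2)\kappa}\le Cr^\kappa .$$
Let $\rho=r^{1+\kappa}$. Then $\rho^{-a'}=\lambda$, so $Q_{r^\kappa}$ corresponds exactly to $Q_\rho^{a'}(z_0)$. The mean oscillation of $v$ on this cylinder is therefore at most $C\lambda\rho=C\rho^{1-a'}$, for all small $\rho$. As $a'<1$, Campanato's theorem for the metric $|x-y|+|t-t'|^{1/\varsigma(a')}$ (see \cite{DP}) gives $\mathcal H(a')$. This proves \eqref{step}.

Hence $\mathcal H(a_j)$ holds with $1/a_j=1/a_0+jc_0$, provided $q$ is large in terms of $j$. It gives parabolic H\"older continuity at small distances, with exponent $(1-a_j)\min\{1,2/\varsigma(a_j)\}$. This tends to $1$. At larger distances we use $|v|\le K$, which costs a power of $K$.

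(b) Put $\kappa=\vartheta\beta/(4(d+4))$. Choose $a=a_j$ so small that $a|p-2|\le\kappa$ and $a\le\kappa\alpha_0/4$. The function $v^*=v+Z(z_0)(x-x_0)$ solves \eqref{P} with $Z-Z(z_0)$ and $H-H(t,x_0)$. Its oscillation on $Q_r^a(z_0)$ is at most $Cr^{1-a}+2Kr$, which is at most $Cr^{1-a}$ for small $r$.

We rescale $v^*$ as above. Since $\lambda\ge1$ and $\varsigma(a)\ge1$, the perturbation is at most $CKr^{\beta/2}$, hence at most $r^{\beta/4}$ for small $r$.

Let $\rho=r^{1+\kappa}$. The \emph{standard} cylinder $Q_\rho(z_0)$ corresponds to a cylinder of radius $r^\kappa$ and height $r^{2\kappa-a(p-2)}$. That cylinder lies in $Q_{r^{\kappa/2}}$ and has measure at least $cr^{(d+3)\kappa}$. By Theorem \ref{comp},
$$\fint_{Q_\rho(z_0)}|\nabla v^*-\lambda\nabla w(0,0)|\le Cr^{-a}\Big(r^{\kappa\alpha_0/2}+r^{\vartheta\beta/4-(d+3)\kappa}\Big)\le Cr^{\kappa\alpha_0/4}.$$
Campanato's theorem gives H\"older continuity of $\nabla v$ at small distances, with $\alpha=\kappa\alpha_0/(4+4\kappa)$. Together with $|v|\le K$, this yields $|\nabla v|\le CK^N$ and the full estimate.

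(c) Write $C_K$ for quantities bounded by $CK^N$; they may now depend on $\mu$. On $Q_r(z_0)$ let $\xi$ be the mean of $\nabla v$, and let $O(r)=\fint_{Q_r(z_0)}|\nabla v-\xi|^2$. Put $\mathsf A=D_\xi A(x_0,\xi+Z(z_0))$. By (b), its ellipticity bounds lie between $C_K^{-1}$ and $C_K$, and
$$\partial_tv=\Div(\mathsf A\nabla v+F),\qquad|F|\le\varpi(r)|\nabla v-\xi|+C_Kr^\beta .$$
Here $\varpi(r)\to0$ uniformly in $z_0$, because $DS$ is uniformly continuous on bounded sets.

Compare $v$ with the solution of the constant coefficient system having the same boundary values. The energy estimate and the iterated Caccioppoli inequality give
$$O(\theta r)\le C_K\big(\theta^2+\theta^{-d-2}\varpi(r)^2\big)O(r)+C_K\theta^{-d-2}r^{2\beta}.$$
Choose $\theta$, and then $r_0$, so that the factor of $O(r)$ is at most $\frac12\theta^{2\beta}$ for $r\le r_0$. Iteration gives $O(r)\le C'r^{2\beta}$. Under \eqref{DS} we have $\varpi(r)\le C_Kr^{\alpha/N}$. Then $1/\theta$, $1/r_0$ and $C'$ are all polynomial in $K$.
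\end{proof}

\section{Regularity of the gradient}\label{sec:main}

In both theorems we assume \eqref{S1}, \eqref{S2}, \eqref{g} and \eqref{u0}. We let $u$ be a weak solution of \eqref{eq}, and $G'$ is as in (I) or (B).

\begin{theorem}[$C^{1,\alpha}$-regularity]\label{main}
There is $\alpha>0$, depending only on $d,D,p,\Lambda,\gamma$, such that the following holds for every $\tau\in(0,T)$.
\begin{enumerate}
\item $\|\nabla u\|_{C^\alpha([\tau,T]\times G')}\in\M$.
\item If $\mu>0$ and $S\in C^1$, then almost surely $\nabla u\in C^\beta([\tau,T]\times G')$ for all $\beta<\gamma$. Under \eqref{DS}, these norms belong to $\M$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Regularity up to $t=0$]\label{initial}
In setting {\rm(B)}, assume also that $u_0=0$ on $\partial G$.
\begin{enumerate}
\item If $\|u_0\|_{W^{1,q}(G)}\in\M$ for all $q<\infty$, then $\sup_{0<t\le T}t^\eps\|\nabla u(t)\|_{L^\infty(G')}\in\M$ for all $\eps>0$. In particular, \eqref{breit} holds.
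\item If $\|u_0\|_{W^{1,\infty}(G)}\in\M$, then $\|\nabla u\|_{L^\infty((0,T)\times G')}\in\M$.
\item If $\|u_0\|_{C^{1,\gamma}(G)}\in\M$, then Theorem \ref{main} holds with $\tau=0$.
\end{enumerate}
\end{theorem}

We first record the properties of the stochastic convolution.

\begin{lemma}\label{conv}
Let $F$ be a progressively measurable $\ell^2$-valued field on $[0,T]\times\R^d$, supported in a fixed ball $B$. Let $z(t)=\int_0^te^{(t-\sigma)\Delta}F(\sigma)\,dW_\sigma$. The norms of $z$ below are taken over $[0,T]\times B$.
\begin{enumerate}
\item If $\|F\|_{L^\infty}\in\M$, then $\|\nabla z\|_{L^q}\in\M$ and $\|z\|_{C^\theta}\in\M$ for all $q<\infty$ and $\theta<1$.
\item If $\sup_t\|F(t)\|_{C^{\beta'}}\in\M$ with $0<\beta'<1$, then $\|\nabla z\|_{C^\beta}\in\M$ for all $\beta<\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Krylov's inequality \cite[Section 4]{Kr} states that $\E\|\nabla z\|_{L^q}^q\le C\,\E\|F\|_{L^q}^q$ for $2\le q<\infty$. With H\"older's inequality this gives the first assertion.

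Let $\rho=|x-x'|+h^{1/2}$. For $\ell^2$-valued $\varphi$, the heat kernel satisfies
\begin{align*}
\|e^{(t+h)\Delta}\varphi(x)-e^{t\Delta}\varphi(x')\|&\le C\|\varphi\|_{L^\infty}\min\{1,\rho t^{-1/2}\},\\
\|\nabla e^{(t+h)\Delta}\varphi(x)-\nabla e^{t\Delta}\varphi(x')\|&\le C[\varphi]_{\beta'}\,t^{(\beta'-1)/2}\min\{1,\rho t^{-1/2}\}.
\end{align*}
The same bounds without the minimum hold for each term separately. Square, integrate in $t$, and apply BDG. Every $L^k(\Omega)$-norm of an increment of $z$ is then at most $C\rho^\theta$. In case (b), that of an increment of $\nabla z$ is at most $C\rho^{\beta'}$. Kolmogorov's criterion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work with \eqref{loc}. Let $\chi$ be a smooth cut-off with compact support in $(0,T]\times B_R$, equal to $1$ on a given cylinder $U=[\tau',T]\times B_{r}$. By Theorem \ref{bounded} and \eqref{f}, $\|\chi f\|_{L^\infty}\in\M$. Let $z$ be the stochastic convolution of $\chi f$. Since $dz=\Delta z\,dt+\chi f\,dW$, almost every path of $v=u-z$ solves
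\begin{equation}\label{v}
\partial_tv=\Div\big(A(x,\nabla v+Z)+H\big)\quad\text{in }U,\qquad Z=\nabla z,\quad H=-\nabla z .
\end{equation}
Apply Lemma \ref{conv}(a), and then Theorem \ref{schauder}(a) on finitely many small cylinders. The bounds are polynomial. So $\|u\|_{C^\theta}\in\M$ for all $\theta<1$, on every compact subset of $(0,T]\times B_R$.

By \eqref{f} we now have $\sup_t\|\chi f(t)\|_{C^{\gamma\theta}}\in\M$ for all $\theta<1$. Lemma \ref{conv}(b) gives $\|Z\|_{C^\beta}\in\M$ for all $\beta<\gamma$. Since $\nabla u=\nabla v+Z$, part (a) follows from Theorem \ref{schauder}(b) with $\beta=\gamma/2$. Part (b) follows from Theorem \ref{schauder}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{initial}]
In all three cases Theorem \ref{bounded} holds with $\tau=0$, so we may take $\chi=\chi(x)$. For $t<0$ set
$$v=u_0,\qquad Z=0,\qquad H=-A(x,\nabla u_0).$$
Then \eqref{v} holds across $t=0$, and the $L^q$-norms of $Z$ and $H$ belong to $\M$. As before we obtain
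\begin{equation}\label{upto}
\|v\|_{C^\theta},\ \|u\|_{C^\theta},\ \|Z\|_{C^\beta}\in\M\qquad\text{on }[0,T]\times B_r,\quad r<R,\ \theta<1,\ \beta<\gamma .
\end{equation}
Since $Z(0)=0$, the extended $Z$ is also H\"older continuous.

(c) By \eqref{mon}, $A(\cdot,\nabla u_0)\in C^{b\gamma}$, and it lies in $C^\gamma$ if $\mu>0$. Its norm is polynomial in $\|u_0\|_{C^{1,\gamma}}$. Theorem \ref{schauder}(b) and (c) require no time regularity of $H$, so they apply across $t=0$. We fix $\alpha$ using $\beta=b\gamma/2$.

(a) Suppose that for some $\eps\ge0$ and $K\in\M$ we have, on $[0,T]\times B_r$,
\begin{equation}\label{start}
|v(t,x)-u_0(x')|\le K\big(|x-x'|+\sqrt t\,\big)^{1-\eps}.
\end{equation}
Let $x_0$ lie in a smaller ball, let $t_0>0$ be small, and put $\rho=\sqrt{t_0}/2$. The function $(v(t_0+\rho^2t,x_0+\rho x)-u_0(x_0))/\rho$ is bounded by $CK\rho^{-\eps}$ in $Q_1$. It solves \eqref{P} with data controlled by \eqref{upto}. After enlarging $K$, Theorem \ref{schauder}(b) gives
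$$|\nabla u(t_0,x_0)|\le CK^Nt_0^{-N\eps/2},$$
with $N$ independent of $\eps$. By \eqref{upto}, \eqref{start} holds for every $\eps\in(0,1)$. Together with Theorem \ref{main} this proves (a). Taking the exponent in (a) below $1/q$ gives \eqref{breit}.

(b) It suffices to prove \eqref{start} with $\eps=0$. The function $\bar v=v-u_0$, extended by $0$ to all $t<0$, solves \eqref{v}. Its data are $\bar Z=Z+\nabla u_0$ and $\bar H=-Z$ for $t>0$, and zero for $t<0$. Fix a small $\rho_0$ and choose $\lambda\in\M$, $\lambda\ge1$, with
$$|\bar Z|\le\lambda,\qquad|\bar H|\le\lambda^{p-1},\qquad|\bar v|\le\lambda\rho_0 .$$
Put $t_\rho=\min\{T,\kappa\lambda^{2-p}\rho^2\}$, where $\kappa<\frac14$ is chosen below. Suppose that $|\bar v|\le\lambda\rho$ on $[0,t_\rho]\times B_\rho(x_0)$. Then
$$\tilde v(t,x)=\bar v(t_\rho+\lambda^{2-p}\rho^2t,\;x_0+\rho x)/(\lambda\rho)$$
solves \eqref{P} with the field $\lambda^{1-p}S(\lambda\,\cdot)$. Both $\tilde v$ and its data $Z,H$ are bounded by $1$, and $\tilde v=0$ for $t\le-\kappa$. Theorem \ref{schauder}(a) with $\theta=\frac12$ gives $|\tilde v|\le C\kappa^{1/4}$ in $Q_{1/2}$. We fix a deterministic $\kappa$ with $C\kappa^{1/4}\le\frac12$.

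The supposition therefore passes from $\rho$ to $\rho/2$, and it holds for all $\rho=2^{-j}\rho_0$. It follows that $|\bar v(t,x_0)|\le C\lambda^{p/2}\sqrt t$ for all $t\le T$. As $u_0$ is Lipschitz, this is \eqref{start} with $\eps=0$.
\end{proof}

If the norms of $u_0$ are only finite almost surely, all the regularity statements still hold almost surely. To see this, condition on the $\mathcal F_0$-events on which those norms are bounded.

\section{Optimality}\label{sec:opt}

In the first two examples, $S(\xi)=\xi$, $G=(0,\pi)$, $D=1$ and $u_0=0$.

\begin{example}[Regularity of the noise]
Let $g_k(x)=a_k\sin(2^kx)$ with $(a_k)\in\ell^2$. For fixed $t>0$,
$$\partial_xu(t,x)=\sum_ka_k\xi_k\cos(2^kx),\qquad\xi_k=2^k\int_0^te^{-4^k(t-\sigma)}\,dW^k_\sigma .$$
The $\xi_k$ are independent centred Gaussians whose variances tend to $\frac12$. The tails of the series have arbitrarily small periods. So if the series is bounded or H\"older continuous on one interval, the same is true on $\R$.

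If $a_k=1/k$, then $g$ is continuous and $\sum|a_k\xi_k|=\infty$ almost surely. By Sidon's theorem \cite[Ch.~VI]{Zy}, a bounded lacunary series has summable coefficients. Hence $\partial_xu(t)$ is almost surely unbounded on every interval.

If $a_k=2^{-\gamma k}$ with $\gamma<1$, then \eqref{g} holds. If $\partial_xu(t)$ were $C^\gamma$, its Fourier coefficients would force $\sup_k|\xi_k|<\infty$, which has probability zero. So $\beta=\gamma$ fails in Theorem \ref{main}(b).

For $\gamma=1$ take the single coefficient $g_1=\sin x$. Then $\partial_xu=X_t\cos x$ with an Ornstein--Uhlenbeck process $X$, which is not $\frac12$-H\"older in time.
\end{example}

\begin{example}[Compatibility]
Let $g_1=1$ and $g_k=0$ for $k>1$. Then $\partial_xu(t,x)$ is centred Gaussian with variance
$$\int_0^t\Big(\frac4\pi\sum_{k\text{ odd}}e^{-k^2\sigma}\cos kx\Big)^2d\sigma .$$
At $x=0$ the integrand is at least $c/\sigma$ for small $\sigma$. By Fatou's lemma the variance tends to infinity as $x\to0$. So $\partial_xu(t)$ is almost surely unbounded on $G$.
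\end{example}

\begin{example}[Initial data]
This example is classical, cf.\ \cite{DB}. Let $g=0$, $D=1$, $S(\xi)=|\xi|^{p-2}\xi$, $1<p<\frac{2d}{d+2}$, $G=B_1$ and $T<1$. For a suitable $c>0$,
$$U=c\,(1-t)^{1/(2-p)}|x|^{-p/(2-p)}$$
solves the equation and has finite energy. Take $u_0=U(0)$, which lies in $L^s$ for all $s<d(2-p)/p$. By comparison $u\ge U-c$, so $u(t)$ is unbounded for every $t\le T$.
\end{example}

\begin{remark}
Three points are not settled here. For $\mu=0$ we do not determine the best exponent $\alpha$; it is limited by the regularity of the deterministic $p$-Laplace system. The endpoint $s=d(2-p)/p$ is not treated. Finally, the boundary estimates rely on reflection, so they require Uhlenbeck structure even when $D=1$.
\end{remark}

\end{document}
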